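\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
{\bf DYSON'S RANK AND THE POWER SUM\\ TO MONOMIAL MATRIX}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Jordan form of the matrix that expands the power sum
symmetric functions of degree $n$ in augmented monomial symmetric
functions. It has $N(r-1,n)-N(r+1,n)$ blocks of size $r$, where $N(m,n)$
counts the partitions of $n$ with Dyson rank $m$. In particular the
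dimension $\gamma_n$ that Clifford and Stanley met in their study of bottom
Schur functions is $N(0,n)+N(1,n)$. The same Jordan form belongs to every
formal substitution $u+cu^2+\cdots$ with $c\ne0$.

We also determine the Jordan form for symmetric functions in two
alphabets. Here the answer is given by the two-row coefficients in the
Frobenius series of the diagonal harmonics.
\end{abstract}

\section{Introduction}

Let $\lambda$ be a partition of $n$ with $\ell(\lambda)$ parts. Write
$p_\lambda$ for the power sum and $\tilde m_\lambda$ for the augmented
monomial symmetric function. The expansion
\[
 p_\lambda=\sum_{\mu\vdash n}M_{\lambda\mu}\tilde m_\mu
\]
defines a unipotent matrix $M_n$. Its entry $M_{\lambda\mu}$ counts the ways
to group the (labelled) parts of $\lambda$ into blocks whose sums are the
parts of $\mu$.

Clifford and Stanley \cite{CS} studied the \emph{bottom Schur functions},
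obtained by keeping those terms in the power sum expansion of a Schur
function that have the fewest factors. They proved that in degree $n$ these
span a space whose dimension $\beta_n$ is the Rogers--Ramanujan number of
partitions of $n$ with gaps at least 2. They also showed that this space lies
inside a space $\Gamma_n$ which is identified with the fixed row vectors of
$M_n$. They computed $\gamma_n=\dim\Gamma_n$ for $n\le14$ and left its value
open. Alexandersson conjectured that $\gamma_n$ counts the Dyck paths whose
peak abscissae sum to $n$, and a recent preprint of Chennupati \cite{Ch}
proves this, with a refinement by length. That result gives the number of
Jordan blocks of $M_n$.

We find the blocks themselves. The \emph{Dyson rank} \cite{Dy} of $\lambda$ is
$\lambda_1-\ell(\lambda)$. We show in Section~\ref{sec:jordan} that for all
$n,r\ge1$,
\begin{equation}\label{eq:main}
 \dim\ker(M_n-I)^r=\#\{\lambda\vdash n:\ -r<\lambda_1-\ell(\lambda)\le r\}.
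\end{equation}
Thus $M_n$ is similar to the action of a nontrivial unipotent element of
$SL_2$ on a representation whose weights are the Dyson ranks of the
partitions of $n$. In Section~\ref{sec:gamma} we deduce exact and asymptotic
formulas, and we account for the difference between $\gamma_n$ and $\beta_n$.
In Section~\ref{sec:two} we solve the same problem for two alphabets.

Several of our preliminary steps also appear in \cite{Ch}: the
interpretation of $M_n$ as a substitution of power series, the use of the
classical normal form of that substitution, and the treatment of its leading
part by writing a series as a ratio and passing to a coinvariant algebra.
The spaces $H^0_d$ below, which govern the leading part, are the
differentially homogeneous polynomials of Schmidt and Kolchin (see
\cite{Et}). They are dual to the local Weyl modules of \cite{FL}. The
difficulty is to pass from the leading part to the whole substitution. For
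fixed vectors this is done in \cite{Ch} with sums over forests and a
screening operator. Our new step is a flat deformation $H^\kappa_d$ of
$H^0_d$ on which the whole substitution acts by a linear change of variables.
It handles all powers of $M_n-I$ at once. We use no result of \cite{Ch}.

\section{Definitions}\label{sec:def}

Our notation for symmetric functions is that of \cite[Ch.~7]{St}, and all
vector spaces are over $\Q$. If $\lambda$ has $m_i(\lambda)$ parts equal to
$i$, put $D_\lambda=\prod_i m_i(\lambda)!$, so that
$\tilde m_\lambda=D_\lambda m_\lambda$. For instance, with rows and columns
in the order $4,31,22,211,1111$,
\[
 M_4=\begin{bmatrix}
 1&0&0&0&0\\ 1&1&0&0&0\\ 1&0&1&0&0\\ 1&2&1&1&0\\ 1&4&3&6&1
 \end{bmatrix}.
\]
This matrix has Jordan blocks of sizes 4 and 1. As in \cite{CS}, let
$\tilde p_i=p_i/i$, and let $\Gamma_n$ consist of the functions
$\sum_{\mu\vdash n}c_\mu\tilde p_\mu$ for which
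$\sum c_\mu p_\mu=\sum c_\mu\tilde m_\mu$, that is, $cM_n=c$.

Let $b_n(i,j)$ be the number of partitions of $n$ with exactly $i$ parts and
largest part $j$. The number of partitions of $n$ with Dyson rank $m$ is
$N(m,n)=\sum_i b_n(i,i+m)$. Conjugation gives $N(m,n)=N(-m,n)$. We write
$\qb dk$ for the $q$-binomial coefficient, which enumerates the partitions in
a $k\times(d-k)$ box.

Let $A=\Q[a_1,a_2,\ldots]$ and $a(t)=\sum_{i\ge1}a_it^i$. The monomial
$a_\lambda=a_{\lambda_1}a_{\lambda_2}\cdots$ has \emph{weight} $|\lambda|$ and
\emph{length} $\ell(\lambda)$. Let $A_n$ be the part of $A$ of weight $n$. We
regard elements of $A$ as polynomial functions of a series
$\phi\in t\Q[[t]]$.

The \emph{bottom} $\hat f$ of a nonzero element $f$ of a space graded by
length is its nonzero component of least length. For a subspace $U$, let
$\widehat U$ be the span of the bottoms of its nonzero elements. This is the
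associated graded space of $U$ for the filtration by length. So each nonzero
element of $\widehat U$ of a single length is the bottom of an element of
$U$, and $\dim\widehat U=\dim U$ when $U$ is finite-dimensional. All our
spaces are graded by weight and finite-dimensional in each weight.
Dimensions are compared one weight at a time, and Hilbert series refer to
the weight.

Finally we recall a standard fact. Let $Z=\bigoplus_k Z(k)$ be a
finite-dimensional $\sll$-module with raising operator $E$, in which the
Cartan element acts on $Z(k)$ by $2k-d$. Then $Z$ has a basis made of
\emph{strings}
\[
 v,\ Ev,\ \ldots,\ E^{j-i}v,\qquad v\in Z(i),\quad i\le j,\quad i+j=d,\quad
 E^{j-i+1}v=0.
\]
For $2i\le d$, the number of strings starting in $Z(i)$ is
$\dim Z(i)-\dim Z(i-1)$. A string that meets $Z(l)$ has $i\le d-l$. Hence
\begin{equation}\label{eq:onto}
 E^r:Z(l-r)\to Z(l)\quad\text{is onto whenever } 2l-r\ge d.
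\end{equation}

\section{Substitutions}\label{sec:subst}

For $g\in u\Q[[u]]$ with $g'(0)\ne0$, define an automorphism $\Theta_g$ of
$A$ by
\[
 (\Theta_gf)(\phi)=f(g\circ\phi).
\]
Thus $\Theta_g(a_n)$ is the coefficient of $t^n$ in $g(a(t))$. The map
$\Theta_g$ preserves weight, and $\Theta_g\Theta_h=\Theta_{h\circ g}$. If
$g=u+cu^2+\cdots$, then
\begin{equation}\label{eq:lead}
 \Theta_g-1=c\,\partial+(\text{terms raising the length by at least }2),
\end{equation}
where $\partial$ is the derivation with
$\partial a_n=\sum_{i=1}^{n-1}a_ia_{n-i}$.

\begin{lemma}\label{l:matrix}
Let $\Theta=\Theta_{e^u-1}$. Then
$\Theta(a_\mu/D_\mu)=\sum_\lambda M_{\lambda\mu}\,a_\lambda/D_\lambda$. So
$M_n$ is a matrix of $\Theta$ on $A_n$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be the variables of our symmetric functions. We
expand $\prod_i\exp a(\xi_i)$ in two ways:
\begin{align*}
 \exp\Big(\sum_n a_np_n\Big)&=\sum_\lambda p_\lambda\,\frac{a_\lambda}{D_\lambda},\\
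 \prod_i\Big(1+\sum_n\Theta(a_n)\xi_i^n\Big)
   &=\sum_\mu\tilde m_\mu\,\frac{\Theta(a_\mu)}{D_\mu}.
\end{align*}
Now compare the coefficients of $\tilde m_\mu$.
\end{proof}

The next lemma is the classical formal solution of Abel's functional
equation, in the form that we need.

\begin{lemma}\label{l:normal}
Let $g=u+cu^2+\cdots$ with $c\ne0$. There are $\kappa\in\Q$ and a
compositionally invertible $\psi\in u\Q[[u]]$ such that
$G=\psi\circ g\circ\psi^{-1}$ has the form $u-u^2+\cdots$, and $w=u/G(u)$
satisfies
\begin{equation}\label{eq:normal}
 w+\kappa u\log w=1+u.
\end{equation}
\end{lemma}

For example, $g=u/(1+u)$ has $\kappa=0$, while $g=e^u-1$ has $\kappa=-1/3$.

\begin{proof}
Conjugating by $u\mapsto-cu$, we may assume $c=-1$. Then
\[
 \frac1g-\frac1u=1+\cdots,\qquad \log\frac gu=-u+\cdots,\qquad
 g^j-u^j=-ju^{j+1}+\cdots.
\]
So we can choose $\kappa$, and then the coefficients of a series
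$b\in u\Q[[u]]$ one after another, to make
\[
 \frac1g-\frac1u-\kappa\log\frac gu+b(g)-b(u)=1.
\]
The equation $u/\psi=1+ub(u)+\kappa u\log(\psi/u)$ determines a series
$\psi=u+\cdots$ recursively. It says that
\[
 \frac1\psi-\kappa\log\frac\psi u=\frac1u+b(u).
\]
Replace $u$ by $g(u)$ here and subtract the original equation. This gives
\[
 \frac1{\psi\circ g}-\frac1\psi-\kappa\log\frac{\psi\circ g}\psi=1.
\]
Hence $1/G-1/u-\kappa\log(G/u)=1$. Multiplying by $u$ gives
\eqref{eq:normal}.
\end{proof}

\section{Invariants of a pair of power series}\label{sec:inv}

Fix $G$ and $\kappa$ as in Lemma~\ref{l:normal}. We consider polynomials
$F(x,y)$ in the coefficients of two series
\[
 x=x_0+x_1t+\cdots,\qquad y=y_0+y_1t+\cdots.
\]
Give $x_i$ and $y_i$ weight $i$. The \emph{length} of a monomial is its degree
in the $x_i$ alone. The multiplicative group $1+t\Q[[t]]$ acts on pairs of
series by
\begin{equation}\label{eq:action}
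 w*(x,y)=\big(wx,\ w(y+\kappa x\log w)\big).
\end{equation}
Let $H^\kappa_d$ be the space of invariant polynomials that are homogeneous
of total degree $d$, with $H^\kappa_d=0$ for $d<0$. A superscript $0$ refers
to the same construction with $\kappa=0$. Note that $x_0$ and $y_0$ are
always invariant.

\begin{lemma}\label{l:flat}
The space $H_d^\kappa$ is graded by weight, and
$\widehat{H^\kappa_d}=H^0_d$. The part of $H^0_d$ of length $k$ has Hilbert
series $\qb dk$.
\end{lemma}

For example, $H^\kappa_2$ has the basis
\[
 y_0^2,\qquad x_0y_0,\qquad x_0^2,\qquad x_1y_0-x_0y_1+\kappa x_0x_1 .
\]

\begin{proof}
Let $0\ne F\in H^\kappa_d$. For a scalar $z$ we have
\[
 F\big(zwx,\ w(y+z\kappa x\log w)\big)=F(zx,y).
\]
The coefficient of the lowest power of $z$ gives
$\hat F(wx,wy)=\hat F(x,y)$. So $\widehat{H^\kappa_d}\subseteq H^0_d$, and it
remains to compute dimensions.

Let $\mathcal E=\Q[\epsilon_1,\ldots,\epsilon_d]/(\epsilon_1^2,\ldots,\epsilon_d^2)$,
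a commutative ring, and put
\[
 B=\big(\Q[t_1,\ldots,t_d]\otimes\mathcal E\big)^{S_d}.
\]
Expand $\prod_{i=1}^d\big(x(t_i)+\epsilon_iy(t_i)\big)$ in the basis of $B$
formed by the orbit sums of monomials. The coefficients are the monomials of
degree $d$ in the $x_j$ and $y_j$, each occurring once. So pairing with this
product identifies the polynomials of degree $d$ with the graded dual of $B$.
Weight corresponds to degree in $t$, and length $k$ to degree $d-k$ in
$\epsilon$.

If $\epsilon^2=0$, the action \eqref{eq:action} multiplies $x+\epsilon y$ by
$\exp\big((1+\kappa\epsilon)\log w\big)$. Hence $w=\exp\sum_jc_jt^j$
multiplies our product by $\exp\sum_jc_j\tau_j$, where
\[
 \tau_j=\sum_{i=1}^d(1+\kappa\epsilon_i)\,t_i^j\qquad(j\ge1).
\]
Therefore $H^\kappa_d$ is the graded dual of $B/(\tau_1,\tau_2,\ldots)$. Each
$t_i$ is a root of $\prod_l(T-t_l)$. Multiplying this relation by
$(1+\kappa\epsilon_i)t_i^{j-d}$ and summing over $i$, we get
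\[
 \tau_j=e_1\tau_{j-1}-e_2\tau_{j-2}+\cdots+(-1)^{d-1}e_d\tau_{j-d}
 \qquad(j>d),
\]
where $e_l=e_l(t_1,\ldots,t_d)$. So $\tau_1,\ldots,\tau_d$ already generate
the ideal.

Write $p_j=\sum_it_i^j$, and let $C_d=\Q[t_1,\ldots,t_d]/(p_1,\ldots,p_d)$ be
the coinvariant algebra. By Chevalley's theorem \cite{Che}, multiplication
gives an isomorphism
$\Q[p_1,\ldots,p_d]\otimes C_d\cong\Q[t_1,\ldots,t_d]$ of graded
$S_d$-modules, once $C_d$ is identified with a graded invariant complement of
the ideal. Hence $B$ is free over $\Q[p_1,\ldots,p_d]$, with a basis
$\{v_\alpha\}$ that is homogeneous in both $t$ and $\epsilon$ and maps to a
basis of $(C_d\otimes\mathcal E)^{S_d}$. The part of $B$ of degree $d-k$ in
$\epsilon$ is isomorphic to $\Q[t_1,\ldots,t_d]^{S_k\times S_{d-k}}$. So the
$v_\alpha$ in that part are enumerated by
\[
 \frac{\prod_{i=1}^d(1-q^i)}{\prod_{i=1}^k(1-q^i)\prod_{i=1}^{d-k}(1-q^i)}
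 =\qb dk .
\]
This proves the assertion about $H^0_d$.

Finally, $v_\alpha\tau_1^{n_1}\cdots\tau_d^{n_d}$ equals
$v_\alpha p_1^{n_1}\cdots p_d^{n_d}$ plus terms of the same degree in $t$ and
higher degree in $\epsilon$. These elements therefore also form a $\Q$-basis
of $B$. So the $v_\alpha$ give a basis of $B/(\tau_1,\ldots,\tau_d)$ for every
$\kappa$, and $H^\kappa_d$ has the same Hilbert series as $H^0_d$.
\end{proof}

We return to $A$ by the map $(\pi F)(\phi)=F(\phi,1)$, where
$\phi\in t\Q[[t]]$. It preserves weight and length. Put
$U^\kappa_d=\pi(H^\kappa_d)$.

\begin{lemma}\label{l:filt}
\begin{enumerate}
\item[(a)] The space $U^\kappa_d$ is stable under $\Theta_G$ and contains
$U^\kappa_{d-1}$.
\item[(b)] The kernel of $\pi$ on $H^\kappa_d$ is $x_0H^\kappa_{d-1}$.
\item[(c)] $\widehat{U^\kappa_d}=U^0_d$.
\item[(d)] $A=\bigcup_dU^0_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion holds because $\pi(y_0F)=\pi F$. Let $w$ be the series
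$u/G(u)$ evaluated at $u=\phi$. By \eqref{eq:normal},
\[
 w*(G\circ\phi,\,1)=(\phi,\ w+\kappa\phi\log w)=(\phi,\,1+\phi).
\]
So $\Theta_G(\pi F)=\pi F'$ for $F\in H^\kappa_d$, where $F'(x,y)=F(x,y+x)$.
The shear $(x,y)\mapsto(x,y+x)$ commutes with \eqref{eq:action}, so
$F'\in H^\kappa_d$.

(b) Suppose $x_0=0$ and $y_0=1$. The equation $w+\kappa x\log w=y$ can then
be solved recursively for $w\in1+t\Q[[t]]$, and $(x,y)=w*(x/w,1)$. So if
$F\in H_d^\kappa$ and $\pi F=0$, then $F$ vanishes on all such pairs. By
homogeneity it vanishes whenever $x_0=0$. Hence $x_0$ divides $F$, and the
quotient is invariant. The converse is clear.

(c) Let $f\in U^0_d$ be nonzero of length $k$. Write $f=\pi F_0$ with
$F_0\in H^0_d$ of length $k$. By Lemma~\ref{l:flat}, $F_0$ is the bottom of
some $F\in H^\kappa_d$. Then $f$ is the bottom of $\pi F$. So
$U^0_d\subseteq\widehat{U^\kappa_d}$. The dimensions agree by (b) and
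Lemma~\ref{l:flat}.

(d) For $f\in A$, the function $f(x/y-x_0/y_0)$ is unchanged by
$(x,y)\mapsto(wx,wy)$. It is homogeneous of degree 0, and its denominator is
a power of $y_0$. For large $d$ its product with $y_0^d$ lies in $H^0_d$, and
$\pi$ sends this product to $f$.
\end{proof}

Dyson's rank appears in the quotients of this filtration.

\begin{lemma}\label{l:sl2}
Each $U^0_d$ is stable under $E=-\partial$. The quotient
$Z_d=U^0_d/U^0_{d-1}$ is an $\sll$-module in each weight, with raising
operator $E$ and with Cartan eigenvalue $2k-d$ in length $k$. For $n\ge1$,
the part of $Z_d$ of weight $n$ and length $k$ has dimension $b_n(k,d-k)$.
\end{lemma}

\begin{proof}
When $\kappa=0$, the action \eqref{eq:action} commutes with all constant
linear changes of $(x,y)$. So $\sll$ acts on $H^0_d$, preserving weight, with
raising operator $\sum_ix_i\,\partial/\partial y_i$ and Cartan eigenvalue
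$2k-d$ in length $k$. For $F\in H^0_d$ and a scalar $z$ we have
\[
 F(\phi,1+z\phi)=F\big(\phi/(1+z\phi),\,1\big).
\]
Differentiating at $z=0$ shows that $\pi$ carries the raising operator to
$-\partial$. By Lemma~\ref{l:filt}(b),
\[
 Z_d\cong H^0_d\big/\big(x_0H^0_{d-1}+y_0H^0_{d-1}\big).
\]
The subspace on the right is a submodule, because the span of $x_0$ and $y_0$
is one.

For $k\ge1$, the part of $U^0_d$ of length $k$ has Hilbert series
\[
 \qb dk-\qb{d-1}{k-1}=q^k\qb{d-1}k .
\]
This enumerates the partitions with exactly $k$ parts, each at most $d-k$.
Subtracting the series for $d-1$ leaves those with largest part $d-k$.
\end{proof}

\section{The Jordan form}\label{sec:jordan}

Let $g=u+cu^2+\cdots$ and $X=\Theta_g-1$. For $i\le j$, a \emph{chain of type
$(i,j)$} is a sequence
\[
 f,\ Xf,\ \ldots,\ X^{j-i}f,\qquad X^{j-i+1}f=0,
\]
of nonzero elements of $A$ whose bottoms have lengths $i,i+1,\ldots,j$. It
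spans a Jordan block of size $j-i+1$. We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $g=u+cu^2+\cdots$ with $c\ne0$, and let $n\ge1$. Then $A_n$ has a basis
that is a union of chains, and whose bottoms again form a basis. For
$1\le i\le j$, the number of chains of type $(i,j)$ is
\[
 b_n(i,j)-b_n(i-1,j+1).
\]
\end{theorem}

\begin{example}
For $n=7$ there is one chain of each of the types $(1,7)$, $(2,5)$, $(2,4)$
and $(3,3)$. For instance, the count for $(3,3)$ is $2-1$, from the
partitions $331$, $322$ and $43$. So $M_7$ has blocks of sizes $7,4,3,1$.
\end{example}

\begin{proof}
The automorphism $\Theta_\psi$ of Lemma~\ref{l:normal} multiplies a bottom of
length $k$ by $\psi'(0)^k$. It therefore carries a basis of the required kind
for $G$ to one for $g$, and we may assume $g=G$. By \eqref{eq:lead}, $X$ is
then $E=-\partial$ plus terms that raise the length by at least 2. From now
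on we take all spaces in weight $n$, and we write $U^0_d(k)$ for the part of
$U^0_d$ of length $k$.

Apply \eqref{eq:onto} to each $Z_{d'}$ with $d'\le d$. By induction on $d$,
\begin{equation}\label{eq:onto2}
 E^r:U^0_d(l-r)\to U^0_d(l)\quad\text{is onto whenever }2l-r\ge d.
\end{equation}
Choose a basis of strings in each $Z_d$. We lift each string to a chain in
two steps. Suppose the string runs from length $i$ to length $j=d-i$, and put
$r=j-i+1$.

First let $v\in U^0_d(i)$ represent its initial element. Then
$E^rv\in U^0_{d-1}(j+1)$, and $2(j+1)-r=d+1$. By \eqref{eq:onto2} we can
subtract an element of $U^0_{d-1}(i)$ from $v$ so that $E^rv=0$.

Next, by Lemma~\ref{l:filt}(c), choose $f\in U^\kappa_d$ with bottom $v$.
Suppose $X^rf\ne0$. Since $E^rv=0$, the bottom of $X^rf$ has some length
$l\ge j+2$. This bottom lies in $U^0_d$ by Lemma~\ref{l:filt}(a) and (c). By
\eqref{eq:onto2} it equals $E^rv'$ for some $v'\in U^0_d(l-r)$. Choose
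$f'\in U^\kappa_d$ with bottom $v'$. Since $l-r>i$, the element $f-f'$ still
has bottom $v$, and every term of $X^r(f-f')$ has length greater than $l$.
Lengths in $A_n$ are at most $n$, so after finitely many such corrections
$X^rf=0$.

For $0\le s<r$, the bottom of $X^sf$ is $E^sv$, which is nonzero even in
$Z_d$. So $f$ starts a chain of type $(i,j)$. For each $d$, the bottoms of
the chains so constructed map to a basis of $Z_d$. By Lemma~\ref{l:filt}(d),
all the bottoms together form a basis of $A_n$. Hence so do the chains. By
Lemma~\ref{l:sl2}, the number of strings from length $i$ to length $j$ is
$b_n(i,j)-b_n(i-1,j+1)$.
\end{proof}

\begin{corollary}\label{cor:jordan}
For $n,r\ge1$, the matrix $M_n$ has exactly
\[
 N(r-1,n)-N(r+1,n)
\]
Jordan blocks of size $r$, and \eqref{eq:main} holds. The same is true of
$\Theta_g$ on $A_n$ for every $g=u+cu^2+\cdots$ with $c\ne0$.
\end{corollary}

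\begin{proof}
Sum the counts of Theorem~\ref{th:main} over $j-i=r-1$, and use
Lemma~\ref{l:matrix}. The kernel of the $r$th power then has dimension
\[
 \sum_{s\ge1}\min(r,s)\big(N(s-1,n)-N(s+1,n)\big)
 =\sum_{s=1}^r\big(N(s-1,n)+N(s,n)\big).
\]
Since $N(m,n)=N(-m,n)$, this is $\sum_{-r<m\le r}N(m,n)$.
\end{proof}

Chan and Mao \cite{CM} proved that $N(m,n)\ge N(m+2,n)$ for $m\ge0$.
Corollary~\ref{cor:jordan} says what the difference counts.

The Jordan form can also be written as a sum over the partitions that count
the bottom Schur functions. Let $J_r$ be the unipotent Jordan block of size
$r$.

\begin{corollary}\label{cor:tensor}
For $n\ge1$, the matrix $M_n$ is similar to
\[
 \bigoplus_\nu J_{\nu_1-\nu_2-1}\otimes\cdots\otimes
 J_{\nu_{k-1}-\nu_k-1}\otimes J_{\nu_k},
\]
where $\nu=(\nu_1,\ldots,\nu_k)$ runs over the $\beta_n$ partitions of $n$
with $\nu_i-\nu_{i+1}\ge2$ for $1\le i<k$.
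\end{corollary}

For $n=7$ the partitions $7$, $61$, $52$ give
$J_7\oplus J_4\oplus(J_2\otimes J_2)$.

\begin{proof}
Write $\lambda=(\alpha_1,\ldots,\alpha_k\mid\alpha'_1,\ldots,\alpha'_k)$ in
Frobenius notation. Its diagonal hook lengths $\nu_i=\alpha_i+\alpha'_i+1$
have gaps at least 2. Given $\nu$, to choose $\lambda$ is to choose the pairs
\[
 (\alpha_i-\alpha_{i+1}-1,\ \alpha'_i-\alpha'_{i+1}-1)\quad(i<k),
 \qquad(\alpha_k,\alpha'_k).
\]
These are arbitrary pairs of nonnegative integers with sums
$\nu_i-\nu_{i+1}-2$ and $\nu_k-1$. The differences within the pairs add up to
$\alpha_1-\alpha'_1$, which is the Dyson rank. So the Dyson ranks of these
$\lambda$ are the weights of the tensor product of the irreducible
$SL_2$-modules of dimensions $\nu_1-\nu_2-1,\ldots,\nu_{k-1}-\nu_k-1,\nu_k$.
The sum of these products over $\nu$ therefore contains the irreducible
module of dimension $r$ exactly $N(r-1,n)-N(r+1,n)$ times. A nontrivial
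unipotent element acts on that module as $J_r$. Now compare with
Corollary~\ref{cor:jordan}.
\end{proof}

\section{Dimension of the space $\Gamma_n$}\label{sec:gamma}

Let $p(n)$ be the number of partitions of $n$. We use two known facts about
Dyson's rank. The first \cite{Dy,AS} is that for $m\ge0$,
\begin{equation}\label{eq:AS}
 \sum_{n\ge1}N(m,n)q^n=\prod_{i\ge1}\frac1{1-q^i}\
 \sum_{j\ge1}(-1)^{j-1}q^{j(3j-1)/2+mj}(1-q^j).
\end{equation}
The second is due to Dousse and Mertens \cite{DM}. Put
$\theta=\pi/\sqrt{6n}$. For each fixed $C$, uniformly for $|m|\le C\sqrt n$,
\begin{equation}\label{eq:DM}
 N(m,n)\sim\frac\theta4\operatorname{sech}^2\Big(\frac{\theta m}2\Big)\,p(n)
 \qquad(n\to\infty).
\end{equation}

\begin{corollary}\label{cor:gamma}
For $r\ge1$,
\[
 \sum_{n\ge1}\dim\ker(M_n-I)^r\,q^n=\prod_{i\ge1}\frac1{1-q^i}\
 \sum_{j\ge1}(-1)^{j-1}q^{j(3j-1)/2}(1+q^j)(1-q^{rj}).
\]
As $n\to\infty$, uniformly in $r\ge1$,
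\[
 \dim\ker(M_n-I)^r\sim p(n)\tanh\frac{\pi r}{2\sqrt{6n}} .
\]
In particular,
\[
 \gamma_n=N(0,n)+N(1,n)\sim\frac{\pi}{2\sqrt{6n}}\,p(n).
\]
\end{corollary}

For example,
\[
 \gamma_{14}=p(13)-p(11)-p(9)+p(5)+p(2)=101-56-30+7+2=24,
\]
which is the last value computed in \cite{CS}.

\begin{proof}
The first formula follows from \eqref{eq:main} and \eqref{eq:AS}, since
\[
 \sum_{s=1}^r\big(q^{(s-1)j}+q^{sj}\big)(1-q^j)=(1+q^j)(1-q^{rj}).
\]
For $r\le C\sqrt n$, sum \eqref{eq:DM} over $-r<m\le r$. The function
$\log\operatorname{sech}^2$ has bounded derivative, so the sum is uniformly
asymptotic to the integral from $-r$ to $r$, which is
$p(n)\tanh(\theta r/2)$. For $r>C\sqrt n$, both sides of the asserted formula
lie between $\big(\tanh(\pi C/(2\sqrt6))-o(1)\big)p(n)$ and $p(n)$. Let
$C\to\infty$.
\end{proof}

We can now compare $\gamma_n$ with $\beta_n$. In the notation of the proof of
Corollary~\ref{cor:tensor}, the numbers $\alpha_i-\alpha'_i$ are called the
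\emph{successive ranks} of $\lambda$. For each $\nu$, exactly one $\lambda$
with diagonal hook lengths $\nu$ has all its successive ranks in $\{0,1\}$.
This is the description of the Rogers--Ramanujan numbers used by Andrews
\cite{An}. Hence
\begin{align*}
 \beta_n&=\#\{\lambda\vdash n:\text{ every successive rank is $0$ or $1$}\},\\
 \gamma_n&=\#\{\lambda\vdash n:\text{ the first successive rank is $0$ or $1$}\}.
\end{align*}
The smallest partition counted only by the second line is $322=(2,0\mid2,1)$.
This accounts for the observation in \cite{CS} that the two sequences first
differ at $n=7$.

Theorem~\ref{th:main} also shows that, in constructing an element of
$\Gamma_n$ from its longest terms, only the first obstruction matters.

\begin{corollary}\label{cor:lift}
Let $f=\sum c_\mu\tilde p_\mu$, summed over the partitions $\mu\vdash n$ of
length $k$. One can add terms of length less than $k$ to $f$ to get an
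element of $\Gamma_n$ if and only if the monomial expansion of
$\sum c_\mu p_\mu$ has no term of length $k-1$. The space of such $f$ has
dimension
\[
 \sum_{j\ge k}\big(b_n(k,j)-b_n(k-1,j+1)\big).
\]
\end{corollary}

For $n=7$ and $k=3$ the dimension is 1. The space is spanned by the function
$\tilde p_{511}-3\tilde p_{421}+\tilde p_{331}+\tilde p_{322}$ exhibited in
\cite{CS}.

\begin{proof}
Identify $\sum c_\mu\tilde p_\mu$ with the functional
$a_\mu/D_\mu\mapsto c_\mu$ on $A_n$. By Lemma~\ref{l:matrix}, $\Gamma_n$ is
the annihilator of the image of $X=\Theta_{e^u-1}-1$. By \eqref{eq:lead}, the
stated condition says that $f$ annihilates the image of $\partial$, and it is
necessary.

Take the basis of Theorem~\ref{th:main}. The image of $X$ is spanned by the
noninitial members of the chains. The monomials of length greater than $k$
span the same space as the basis elements whose bottoms have length greater
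than $k$. So the elements of $\Gamma_n$ with no term longer than $k$ form a
space whose dimension is the number of chains with $i\le k$. Their parts of
length $k$ therefore form a space whose dimension is the number of chains
with $i=k$. The bottoms of the chains are, up to scalars, a Jordan basis for
$\partial$. So this number is also the dimension of the cokernel of
$\partial$ in length $k$, and the condition is sufficient.
\end{proof}

\section{Symmetric functions in two alphabets}\label{sec:two}

A \emph{bipartite partition} of $(m,n)$ is a multiset $\lambda$ of nonzero
vectors in $\mathbb N^2$ with sum $(m,n)$. If its parts are
$(m_1,n_1),\ldots,(m_k,n_k)$, then MacMahon's power sum is
\[
 p_\lambda=\sum_{i_1,\ldots,i_k}\ \prod_{l=1}^k\xi_{i_l}^{m_l}\eta_{i_l}^{n_l},
\]
and $\tilde m_\lambda$ is the same sum over distinct indices. Let $M_{m,n}$ be
the matrix expanding the first family in the second.

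We need two theorems of Haiman. Let $C^{(2)}_d$ be the quotient of
$\Q[s_1,t_1,\ldots,s_d,t_d]$ by the ideal generated by the sums
$\sum_is_i^mt_i^n$ with $m+n>0$. The \emph{diagonal harmonics} are the
polynomials orthogonal to this ideal under the pairing
$(P,h)=\big(P(\partial_s,\partial_t)h\big)(0)$.
\begin{enumerate}
\item[(H1)] \cite[\S3]{Ha} The bigraded Frobenius series of $C^{(2)}_d$ is
$\nabla e_d$. Here $\nabla$ is the Bergeron--Garsia operator, whose
parameters we call $q_1,q_2$.
\item[(H2)] \cite[\S4]{Ha} The diagonal harmonics are spanned by the
polynomials $P_{j_1}\cdots P_{j_l}h$ with $l\ge0$. Here
$P_j=\sum_it_i\,\partial_{s_i}^j$ for $j\ge1$, and $h$ is a partial
derivative, of any order, of $\prod_{i<i'}(s_i-s_{i'})$.
\end{enumerate}

\begin{theorem}\label{th:two}
For every $r\ge1$,
\[
 \sum_{(m,n)\ne(0,0)}\dim\ker(M_{m,n}-I)^r\,q_1^mq_2^n
 =\sum_{k\ge1}\big\langle\nabla e_{2k+r-1},\ s_{(k+r-1,\,k)}\big\rangle .
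\]
\end{theorem}

These dimensions determine the Jordan form of $M_{m,n}$. For $r=1$ the right
side begins $s_1+(s_2+s_{21}+s_4)+(s_3+\cdots)$, in Schur polynomials of
$q_1,q_2$. The coefficient of $q_1^2q_2$ is 2, and indeed $M_{2,1}$ has two
blocks, of sizes 3 and 1.

\begin{proof}
Repeat the constructions of Sections~\ref{sec:def}--\ref{sec:inv} with power
series in two variables $s,t$. Weights now lie in $\mathbb N^2$, and $x_0,y_0$
still denote the constant terms. Lemma~\ref{l:matrix} holds with the same
proof. So do the inclusion $\widehat{H^\kappa_d}\subseteq H^0_d$ and the
duality in the proof of Lemma~\ref{l:flat}. Hence $H^\kappa_d$ is graded by
weight, and $H^0_d$ is dual to $(C^{(2)}_d\otimes\mathcal E)^{S_d}$. By (H1),
the part of $H^0_d$ of length $k$ has Hilbert series
\[
 \chi(d,k)=\langle\nabla e_d,\ h_kh_{d-k}\rangle,
\]
which we take to be 0 unless $0\le k\le d$.

The inclusion $H^0_d\subseteq\widehat{H^\kappa_d}$ needs a new argument. We
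restrict to curves. Let $\rho(s)=\sum_{j\ge1}c_js^j$ be a polynomial, and let
$F$ be an invariant for series in the one variable $s$. Then
\[
 F^\rho(x,y)=F\big(x(s,\rho(s)),\ y(s,\rho(s))\big)
\]
is an invariant for series in two variables, with the same $\kappa$ and $d$.
The map $F\mapsto F^\rho$ preserves length.

We claim that for $\kappa=0$ the polynomials $F^\rho$ span $H^0_d$. The
transpose of $F\mapsto F^\rho$ is induced by the map $C^{(2)}_d\to C_d$ with
$t_i\mapsto\rho(s_i)$, where $C_d$ is written in the variables $s_i$. So it is
enough to show that these maps have zero common kernel. Let $P$ represent an
element of the common kernel, and let $h$ be as in (H2). Since $h$ is
orthogonal to the ideal defining $C_d$,
\[
 0=\big(P(s,\rho(s)),\ h\big)=\Big(P,\ \exp\Big(\sum_jc_jP_j\Big)h\Big)
\]
for all $c_1,c_2,\ldots$. The operators $P_j$ commute, so $P$ is orthogonal
to every $P_{j_1}\cdots P_{j_l}h$. By (H2), $P=0$ in $C^{(2)}_d$. This proves
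the claim.

By Lemma~\ref{l:flat}, each nonzero one-variable invariant $F_0$ of a single
length for the parameter 0 is the bottom of an invariant $F$ for the
parameter $\kappa$. If $F_0^\rho\ne0$, then it is the bottom of $F^\rho$. The
claim now gives $\widehat{H^\kappa_d}=H^0_d$.

The proofs of Lemma~\ref{l:filt}, Lemma~\ref{l:sl2} and Theorem~\ref{th:main}
now apply unchanged, except for the dimension counts. The part of $Z_d$ of
length $k$ has Hilbert series
\[
 \chi(d,k)-\chi(d-1,k-1)-\chi(d-1,k)+\chi(d-2,k-1).
\]
Put $K(i,j)=\chi(i+j,i)-\chi(i+j,i-1)$. For $1\le i\le j$, the chains of type
$(i,j)$ are then enumerated by
\[
 K(i,j)-K(i-1,j)-K(i,j-1)+K(i-1,j-1).
\]
Such a chain has a member whose bottom has length $k$ and which is killed by
$X^r$ exactly when $1\le i\le k\le j\le k+r-1$. The sum over these $i$ and $j$
telescopes to
\[
 K(k,k+r-1)-K(k,k-1)-K(0,k+r-1)+K(0,k-1).
\]
Here $K(k,k-1)=0$, and the last two terms cancel because $\chi(d,0)=1$ for
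$d\ge0$. By the Jacobi--Trudi identity,
$K(k,k+r-1)=\langle\nabla e_{2k+r-1},s_{(k+r-1,k)}\rangle$. Summing over $k$
completes the proof.
\end{proof}

Two cases are left open. The first is that of three or more alphabets, which
includes the zeta matrix of the lattice of set partitions. Our argument would
express the Jordan form through the corresponding coinvariant algebra if
$\widehat{H^\kappa_d}=H^0_d$ held there, but we do not know whether it does.
The second is that of substitutions $g=u+cu^{j}+\cdots$ with $j\ge3$, for
which we have no replacement for the action of $\sll$.

\begin{thebibliography}{99}

\bibitem{An} G. E. Andrews, Sieves in the theory of partitions,
\emph{Amer. J. Math.} {\bf 94} (1972), 1214--1230.

\bibitem{AS} A. O. L. Atkin and P. Swinnerton-Dyer, Some properties of
partitions, \emph{Proc. London Math. Soc. (3)} {\bf 4} (1954), 84--106.

\bibitem{CM} S. H. Chan and R. Mao, Inequalities for ranks of partitions and
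the first moment of ranks and cranks of partitions, \emph{Adv. Math.}
{\bf 258} (2014), 414--437.

\bibitem{Ch} P. Chennupati, Dyck paths in the nullspace: a proof of the
Clifford--Stanley--Alexandersson conjecture on the power-sum to monomial
transition matrix, arXiv:2612.13767 (2026).

\bibitem{Che} C. Chevalley, Invariants of finite groups generated by
reflections, \emph{Amer. J. Math.} {\bf 77} (1955), 778--782.

\bibitem{CS} P. Clifford and R. P. Stanley, Bottom Schur functions,
\emph{Electron. J. Combin.} {\bf 11} (2004), \#R67.

\bibitem{DM} J. Dousse and M. H. Mertens, Asymptotic formulae for partition
ranks, \emph{Acta Arith.} {\bf 168} (2015), 83--100.

\bibitem{Dy} F. J. Dyson, Some guesses in the theory of partitions,
\emph{Eureka} {\bf 8} (1944), 10--15.

\bibitem{Et} A. Etesse, On the Schmidt--Kolchin conjecture on differentially
homogeneous polynomials. Applications to (twisted) jet differentials on
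projective spaces, arXiv:2302.02634 (2023).

\bibitem{FL} B. Feigin and S. Loktev, Multi-dimensional Weyl modules and
symmetric functions, \emph{Comm. Math. Phys.} {\bf 251} (2004), 427--445.

\bibitem{Ha} M. Haiman, Vanishing theorems and character formulas for the
Hilbert scheme of points in the plane, \emph{Invent. Math.} {\bf 149} (2002),
371--407.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2,
Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
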